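# A short proof of the Muhly–Solel interpolation theorem at absolutely continuous points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muhly and Solel proved that Nevanlinna–Pick interpolation in the Hardy algebra of a $W^*$-correspondence, at absolutely continuous points of the closed disc, is governed by complete Lyapunov domination. We prove this directly from the definitions. If the interpolation problem has no solution, the Hahn–Banach theorem gives a separating functional. The projection onto one cyclic subspace turns that functional into a pure superharmonic operator that violates domination. The proof uses no dilation theory, commutant lifting, dual correspondence, or structure theory of absolutely continuous representations.

## 1. Introduction

### The theorem

Let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$, with unital left action $\varphi$. Let $\mathcal F(E)=\bigoplus_{j\ge0}E^{\otimes j}$ be its Fock space. The *Hardy algebra* $\mathcal A=H^\infty(E)$ is the ultraweakly closed subalgebra of the $W^*$-algebra $\mathcal L(\mathcal F(E))$ generated by the left multiplications $\varphi_\infty(a)$, $a\in M$, and the creation operators $T_\xi:\eta\mapsto\xi\otimes\eta$, $\xi\in E$. We write $\mathcal A_1$ for its closed unit ball.

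By a *module* we mean a Hilbert space $H$ with a normal unital $*$-representation $\sigma$ of $M$. Then $E\otimes H=E\otimes_\sigma H$ is a module under $a\mapsto\varphi(a)\otimes I$. A *module map* is a bounded operator intertwining the actions of $M$. Hilbert space inner products are linear in the first variable.

A *point* on $H$ is a contractive module map $z:E\otimes H\to H$. It is *absolutely continuous* if there is an ultraweakly continuous representation $\rho:\mathcal A\to B(H)$ with
$$
\rho(\varphi_\infty(a))=\sigma(a),\qquad \rho(T_\xi)h=z(\xi\otimes h).
$$
In that case one writes $\widehat F(z)=\rho(F)$. Every point defines a normal completely positive map on $\sigma(M)'$,
$$
\Phi_z(q)=z(I_E\otimes q)z^*.
$$

An operator $q\ge0$ is *superharmonic* for a positive map $\Phi$ if $\Phi(q)\le q$. It is *pure superharmonic* if, in addition, $\Phi^r(q)\searrow0$ as $r\to\infty$. Write $\Phi_m$ for $\Phi$ applied entrywise to $m\times m$ matrices. A map $\Psi$ *completely dominates $\Phi$ in the sense of Lyapunov* if, for every $m$, each pure superharmonic operator for $\Phi_m$ is superharmonic for $\Psi_m$.

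**Theorem 1** (Muhly–Solel, the main theorem of [10]). *Let $z_1,\dots,z_n$ be absolutely continuous points on a module $(H,\sigma)$, and let $W_1,\dots,W_n\in B(H)$. Define maps on $M_n(\sigma(M)')$ and $M_n(B(H))$, respectively, by*
$$
\Phi_{\mathfrak z}\big((a_{ij})\big)=\big(z_i(I_E\otimes a_{ij})z_j^*\big),
\qquad
\Phi_W\big((b_{ij})\big)=\big(W_ib_{ij}W_j^*\big).
$$
*There is $F\in H^\infty(E)$ with $\|F\|\le1$ and $\widehat F(z_i)=W_i$ for all $i$ if and only if $\Phi_W$ completely dominates $\Phi_{\mathfrak z}$ in the sense of Lyapunov.*

In [10] the entries of $\Phi_{\mathfrak z}$ are written as inner products. That paper also assumes that $\sigma$ is faithful and that the points are distinct. We need neither assumption, nor any separability.

### Previous proofs

The only proof of Theorem 1 known to me is the original one. It follows Sarason's commutant lifting method [14] and rests on four earlier theorems, numbered here as they are cited in [10]:

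1. The commutant lifting theorem for tensor algebras [7, Theorem 4.4], which depends on their isometric dilation theory.
2. The identification of the commutant of an induced representation with the Hardy algebra of the dual correspondence, together with the double commutant theorem [8, Theorem 3.9].
3. The theorem that a point is absolutely continuous exactly when the ranges of the intertwiners from the universal induced representation span $H$ [9, Theorem 4.7].
4. The description of the pure superharmonic operators as the products $cc^*$, where $c$ is such an intertwiner [9, Theorem 4.6].

More is known for points of the *open* disc. The basic theorem there is [8, Theorem 5.3], and variants are due to Norton [11] and Good [5]. Pascoe and Tully-Doyle [12] give a short lurking isometry proof of a Lyapunov formulation for strict contractions, using the inverse of $\mathrm{id}-\Phi_z$. That inverse need not exist at the points of Theorem 1. The recent kernel approach of Barik, Muhly and Solel [1] also concerns the open disc and explicitly leaves absolutely continuous points aside.

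### What is new

We prove Theorem 1 without results 1, 2 and 3, and we do not reprove them along the way. From result 4 we need only an explicit formula, for the easy direction, and we verify it in Lemma 3. The whole of the hard direction is Hahn–Banach separation together with Lemma 4, which is the new step.

At no extra cost, the argument gives a tangential version. A superscript $(m)$ denotes the direct sum of $m$ copies.

**Theorem 2.** *Let $z$ be an absolutely continuous point on a module $H$, let $G$ be a Hilbert space, and let $V,W\in B(H,G)$. There is $F\in\mathcal A_1$ with $V\widehat F(z)=W$ if and only if*
$$
W^{(m)}q\,W^{(m)*}\le V^{(m)}q\,V^{(m)*}\tag{1}
$$
*for every $m\ge1$ and every pure superharmonic operator $q$ for $\Phi_{z^{(m)}}$.*

Several ingredients have a history.

- The use of preduals and cyclic subspaces in Pick problems goes back to Sarason [14]. See also McCullough [6] and Davidson–Hamilton [2].
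- The formula in Lemma 3 is Popescu's Poisson kernel [13], in the form used in [9].
- Splitting a superharmonic operator into pure and harmonic parts is the operator version of the Riesz decomposition. See [13].
- Cyclic subspaces of the direct sum of an isometric representation and a Fock representation were used by Davidson–Katsoulis–Pitts [3], and by Davidson–Li–Pitts [4] in their study of absolute continuity.

Lemma 4 modifies this last device in three ways. It works with the projection onto the subspace, so the representation need not be isometric. It puts a small weight on the first coordinate, which gives the sharp constant. And it adds a third coordinate, which makes the harmonic part vanish on the one vector that matters.

## 2. Three standard facts

We use the basic properties of induced representations [9, Section 2]. In particular, the operation $X\mapsto I_E\otimes X$ on module maps is linear and contractive, respects products, adjoints and direct sums, and is normal on $\sigma(M)'$.

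**(A) Direct sums.** A finite direct sum $z=\bigoplus z_i$ of absolutely continuous points is absolutely continuous, with representation $\bigoplus\rho_i$. On a matrix of module maps,
$$
\Phi_z\big((q_{ij})\big)=\big(z_i(I_E\otimes q_{ij})z_j^*\big).
$$
Thus the $i$th diagonal entry of $\Phi_z^r(q)$ is $\Phi_{z_i}^r(q_{ii})$. In particular, the diagonal entries of a pure superharmonic matrix are pure superharmonic.

**(B) Fock representations.** For a module $L$, put
$$
K=\mathcal F(E)\otimes L=\bigoplus_{j\ge0}E^{\otimes j}\otimes L,
\qquad \lambda(F)=F\otimes I_L .
$$
The representation $\lambda$ is contractive and ultraweakly continuous. Its point is the isometry $s:E\otimes K\to K$ that identifies $E\otimes(E^{\otimes j}\otimes L)$ with $E^{\otimes(j+1)}\otimes L$. Hence $\Phi_s^r(I)$ is the projection onto the summands with $j\ge r$, and $\Phi_s^r(I)\searrow0$.

**(C) Vector functionals.** Take $L=L_0\oplus L_0\oplus\cdots$ in (B), where $M$ acts faithfully on $L_0$. Then every ultraweakly continuous functional $\omega$ on $\mathcal A$ has the form
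$$
\omega(F)=\langle\lambda(F)x,y\rangle,\qquad x,y\in K.
$$
If $\|\omega\|<1$, one can take $\|x\|,\|y\|<1$.

Indeed, $\mathcal L(\mathcal F(E))$ acts faithfully and normally on $K_0=\mathcal F(E)\otimes L_0$. So $\mathcal A$ is an ultraweakly closed subspace of $B(K_0)$, and its predual is isometrically a quotient of the trace class. If $\|\omega\|<1$, then $\omega$ is given by an operator of trace norm less than $1$. Its singular value decomposition yields
$$
\omega(F)=\sum_i\langle(F\otimes I)x_i,y_i\rangle,
\qquad \sum_i\|x_i\|^2=\sum_i\|y_i\|^2<1.
$$
Put $x=(x_i)$ and $y=(y_i)$. A general $\omega$ is handled by scaling.

## 3. The proof

In both lemmas, $z$ is an absolutely continuous point on $H$, with representation $\rho$.

**Lemma 3.** *If $q$ is pure superharmonic for $\Phi_z$ and $F\in\mathcal A_1$, then $\rho(F)q\rho(F)^*\le q$.*

*Proof.* Define module maps $c_j:E^{\otimes j}\otimes H\to H$ by
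$$
c_0=(q-\Phi_z(q))^{1/2},\qquad c_{j+1}=z(I_E\otimes c_j).
$$
Then $c_{j+1}c_{j+1}^*=\Phi_z(c_jc_j^*)$, so $c_jc_j^*=\Phi_z^j(q)-\Phi_z^{j+1}(q)$. Since $q$ is pure, these terms sum strongly to $q$. Hence the row $c=[c_0\ c_1\ \cdots]:\mathcal F(E)\otimes H\to H$ is a module map with $cc^*=q$.

The recursion gives $c(\xi\otimes u)=\rho(T_\xi)cu$. So the identity $c(F\otimes I)=\rho(F)c$ holds for the generators of $\mathcal A$. By multiplicativity and ultraweak continuity it holds for all $F\in\mathcal A$. For $\|F\|\le1$ we get
$$
\rho(F)q\rho(F)^*=c(FF^*\otimes I)c^*\le cc^*=q.\qquad\blacksquare
$$

**Lemma 4.** *Let $h,k,\ell\in H$, and suppose that $\sup_{F\in\mathcal A_1}|\langle\rho(F)h,k\rangle|<1$. Then there is a pure superharmonic operator $q$ for $\Phi_z$ such that*
$$
\langle qk,k\rangle<1\qquad\text{and}\qquad\langle q\ell,\ell\rangle\ge|\langle h,\ell\rangle|^2 .
$$

*Proof.* **Step 1: a cyclic subspace.** Since $\rho$ is ultraweakly continuous, (C) gives $x,y,x',y'\in K$, with $\|x\|,\|y\|<1$, such that for all $F\in\mathcal A$,
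$$
\langle\rho(F)h,k\rangle=\langle\lambda(F)x,y\rangle,
\qquad
\langle\rho(F)h,\ell\rangle=\langle\lambda(F)x',y'\rangle.\tag{2}
$$
Choose $\varepsilon>0$ so small that
$$
v=(\varepsilon h,\;x,\;\varepsilon x')\in H\oplus K\oplus K
$$
has norm at most $1$. Let $\pi=\rho\oplus\lambda\oplus\lambda$, with point $w=z\oplus s\oplus s$. Let $P$ be the orthogonal projection onto $\overline{\pi(\mathcal A)v}$. Then $Pv=v$, and (2) says precisely that
$$
P(k,-\varepsilon y,0)=0,\qquad P(\ell,0,-y')=0.\tag{3}
$$

**Step 2: the operator $q$.** The range of $P$ is invariant under the self-adjoint algebra $\pi(\varphi_\infty(M))$, so $P$ is a module map. The contraction $X=w(I_E\otimes P)$ sends $\xi\otimes u$ to $\pi(T_\xi)Pu$, which lies in the range of $P$. Thus $X=PX$, and
$$
\Phi_w(P)=XX^*=PXX^*P\le P .
$$
Consequently $\Phi_w^r(P)$ decreases to a module map $R$ with $0\le R\le P$. By normality, $\Phi_w(R)=R$. Hence $\Phi_w^r(P-R)=\Phi_w^r(P)-R$ decreases from $P-R$ to $0$, so $P-R$ is pure superharmonic.

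Let $(P-R)_{11}$ be its diagonal entry acting on $H$, and put
$$
q=\varepsilon^{-2}(P-R)_{11}.
$$
By (A), $q$ is pure superharmonic for $\Phi_z$.

**Step 3: the two estimates.** Since $R\ge0$, the first identity in (3) gives
$$
\varepsilon^2\langle qk,k\rangle\le\|P(k,0,0)\|^2=\|P(0,\varepsilon y,0)\|^2<\varepsilon^2 .
$$

Since $0\le R\le P$, the second identity in (3) gives $R(\ell,0,-y')=0$. Also $R\le\Phi_w^r(I)$ for every $r$, so by (A) and (B),
$$
\big\langle R(0,0,y'),(0,0,y')\big\rangle\le\langle\Phi_s^r(I)y',y'\rangle\longrightarrow0 .
$$
Thus $R(0,0,y')=0$. Adding, we get $R(\ell,0,0)=0$. Since $Pv=v$ and $\|v\|\le1$,
$$
\varepsilon^2\langle q\ell,\ell\rangle=\|P(\ell,0,0)\|^2\ge|\langle v,(\ell,0,0)\rangle|^2=\varepsilon^2|\langle h,\ell\rangle|^2.\qquad\blacksquare
$$

**Proof of Theorem 2.** If $W=V\rho(F)$ with $F\in\mathcal A_1$, then Lemma 3, applied to $z^{(m)}$, gives (1).

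Conversely, suppose that $W$ does not belong to
$$
\mathcal C=\{V\rho(F):F\in\mathcal A_1\}.
$$
This set is convex and balanced. It is compact in the weak operator topology, because $\mathcal A_1$ is ultraweakly compact and $\rho$ is ultraweakly continuous. By the Hahn–Banach theorem there is a weak-operator continuous linear functional $f$ with $\sup_{\mathcal C}|f|<1=f(W)$. Such a functional is a finite sum of vector functionals. So there are $m\ge1$, $h\in H^{(m)}$ and $g\in G^{(m)}$ with $f(T)=\langle T^{(m)}h,g\rangle$.

Put $k=V^{(m)*}g$ and $\ell=W^{(m)*}g$. Then
$$
\sup_{F\in\mathcal A_1}|\langle\rho^{(m)}(F)h,k\rangle|<1=\langle h,\ell\rangle .
$$
Lemma 4, applied to $z^{(m)}$, gives a pure superharmonic $q$ with
$$
\langle qk,k\rangle<1\le\langle q\ell,\ell\rangle .
$$
So (1) fails at the vector $g$. $\blacksquare$

**Proof of Theorem 1.** Apply Theorem 2 on $H^{(n)}$ with $z=\bigoplus z_i$, $V=I$ and $W=\bigoplus W_i$. By (A), we have $\widehat F(z)=\bigoplus\widehat F(z_i)$ and $\Phi_{z^{(m)}}=(\Phi_{\mathfrak z})_m$. Inequality (1) reads $(\Phi_W)_m(q)\le q$. So the condition in Theorem 2 is exactly complete Lyapunov domination. $\blacksquare$

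## 4. Two by-products

Neither of the following results was used above. Both now follow in a few lines.

**Ranges of intertwiners.** Let $z$ be absolutely continuous and let $0\ne h\in H$. Lemma 4 with $k=0$ and $\ell=h$ gives a pure superharmonic $q$ with $\langle qh,h\rangle>0$. Writing $q=cc^*$ as in Lemma 3, we get $c^*h\ne0$. Hence the ranges of the intertwiners from a Fock representation to $\rho$ span a dense subspace of $H$. This is the implication of [9, Theorem 4.7] on which the original proof depends.

**The open disc.** Suppose that $\|z\|<1$. Then $z$ is absolutely continuous [8, Corollary 2.14], and $S=(\mathrm{id}-\Phi_z)^{-1}=\sum_{r\ge0}\Phi_z^r$ exists. The pure superharmonic operators for $(\Phi_z)_m$ are exactly the operators $S_m(a)$ with $a\ge0$. Condition (1) therefore says that
$$
a\longmapsto VS(a)V^*-WS(a)W^*
$$
is completely positive. For block diagonal $z$, $V$ and $W$, this is the Nevanlinna–Pick theorem of [8, Theorem 5.3].

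## References

[1] S. Barik, P. S. Muhly and B. Solel, *Algebras, kernels and correspondences*, arXiv:2611.07700.

[2] K. R. Davidson and R. Hamilton, *Nevanlinna–Pick interpolation and factorization of linear functionals*, Integral Equations Operator Theory 70 (2011); arXiv:1008.1090.

[3] K. R. Davidson, E. Katsoulis and D. R. Pitts, *The structure of free semigroup algebras*, J. Reine Angew. Math. 533 (2001).

[4] K. R. Davidson, J. Li and D. R. Pitts, *Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras*, J. Funct. Anal. 224 (2005); arXiv:math/0406036.

[5] J. R. Good, *Interpolation and commutant lifting with weights*, arXiv:1608.04795.

[6] S. McCullough, *Nevanlinna–Pick type interpolation in a dual algebra*, J. Funct. Anal. 135 (1996).

[7] P. S. Muhly and B. Solel, *Tensor algebras over C\*-correspondences: representations, dilations, and C\*-envelopes*, J. Funct. Anal. 158 (1998).

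[8] P. S. Muhly and B. Solel, *Hardy algebras, W\*-correspondences and interpolation theory*, Math. Ann. 330 (2004); arXiv:math/0308088.

[9] P. S. Muhly and B. Solel, *Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators*, Integral Equations Operator Theory 70 (2011); arXiv:1006.1398.

[10] P. S. Muhly and B. Solel, *Absolute continuity, interpolation and the Lyapunov order*, arXiv:1107.0552.

[11] R. M. Norton, *Comparing two generalized noncommutative Nevanlinna–Pick theorems*, arXiv:1512.01308.

[12] J. E. Pascoe and R. Tully-Doyle, *Induced Stinespring factorization and the Wittstock support theorem*, arXiv:2204.02963.

[13] G. Popescu, *Similarity and ergodic theory of positive linear maps*, J. Reine Angew. Math. 561 (2003); arXiv:math/0310113.

[14] D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967).
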